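\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\kk{\Bbbk}
\def\w{\omega}
\def\s{\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A direct proof of the modular inequalities for plane curves}
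\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for all reduced plane curves and all characters of prime power order, of the modular inequalities of Cogolludo-Agust\'in and M\u acinic. It evaluates twisted cocycles on tori around the curve and does not use the cohomology ring of the complement. The original proof rests on an identification of the combinatorial and the topological resonance varieties. We show that this identification is false in general, over every finite prime field. We replace it by an exact sequence, which gives one inclusion always, and equality if the components are rational or the characteristic avoids a finite set of primes.
\end{abstract}
\maketitle
\thispagestyle{empty}

\noindent{\bfseries Mathematics Subject Classification (2020)}\enspace 14H50, 32S55, 32S40, 55N25

\section{Introduction}

Let $\cC\subset\PP^2$ be a reduced complex curve, with irreducible components $\cC_i=\{F_i=0\}$ of degrees $d_i$, $1\leq i\leq r$. Positive weights $\bar m=(m_1,\dots,m_r)$ with $\gcd(\bar m)=1$ determine a Milnor fiber $\cF=\{F_1^{m_1}\cdots F_r^{m_r}=1\}\subset\CC^3$, whose monodromy has order $N=\sum_i m_id_i$. The characteristic polynomial of the monodromy on $H_1(\cF;\QQ)$ is the \emph{twisted Alexander polynomial}
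\[
\Delta_{(\cC,\bar m)}(t)=\prod_{k\mid N}\phi_k(t)^{b_{k,\bar m}},
\]
where $\phi_k$ is the $k$-th cyclotomic polynomial. A \emph{modular inequality} bounds $b_{k,\bar m}$, for $k$ a power of a prime $p$, by linear algebra over $\FF_p$.

Bounds of this kind go back to Cohen--Orlik~\cite{CO} for hyperplane arrangements. Papadima--Suciu~\cite[Theorem C]{PS} proved them, in terms of the cohomology ring modulo $p$, for connected complexes of finite type with torsion free homology. For curves, Cogolludo-Agust\'in and M\u acinic~\cite{CMc} attach a graded algebra $(A^*_{W,\kk},\curlywedge)$ over $\kk=\FF_p$ to the weak combinatorial type $W$ of $\cC$. Their modular inequality~\cite[Theorem 11]{CMc} reads
\begin{equation}\label{eq:intro-ineq}
\dim_\CC H^1(X;\CC_\rho)\leq\dim_\kk H^1(A^*_{W,\kk},\cdot\curlywedge\w_\rho).
\end{equation}
Here $X$ is the affine complement of $\cC$, the character $\rho$ sends a meridian of $\cC_i$ to $\xi^{m_i}$ for a root of unity $\xi$ of order $p^s$, and $\w_\rho$ is the reduction of $\bar m$ modulo $p$. They deduce~\eqref{eq:intro-ineq} from the theorem of Papadima--Suciu and from the assertion~\cite[Theorem 7]{CMc} that $H^*(X;\kk)$ and $A^*_{W,\kk}$ have the same resonance varieties:
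\begin{equation}\label{eq:intro-res}
\cR_k(\cC,\kk)\cong\cR_k(W,\kk).
\end{equation}
The argument for~\eqref{eq:intro-res} relies in turn on the presentation of $H^*(X;\CC)$ that Cogolludo-Agust\'in and Matei~\cite{CM} obtain from logarithmic forms on an embedded resolution.

Our first aim is to prove~\eqref{eq:intro-ineq} in full generality without any of these results. In~\S\ref{sec:winding} we observe that each linear equation of the combinatorial complex comes from a pair of commuting elements of $\pi_1(X)$. In~\S\ref{sec:modular} we write the identity $z(ab)=z(ba)$ for a twisted cocycle $z$ and such a pair, divide by $\xi-1$, and reduce modulo $\xi-1$. This gives Theorem~\ref{thm:inequality}.

Our second aim is to settle~\eqref{eq:intro-res}. We do not prove it as stated, because \emph{it is false}: for each prime $p$, Example~\ref{ex:fermat} gives a curve with three components for which $\cR_1(\cC,\FF_p)$ is a point and $\cR_1(W,\FF_p)$ is a plane. The correct statement, valid for every curve and every field, is the exact sequence of Theorem~\ref{thm:resonance} in~\S\ref{sec:resonance}. It shows that $\cR_k(\cC,\kk)\subseteq\cR_k(W,\kk)$ and says precisely when equality holds. The upper bounds for Alexander polynomials in~\cite{CMc,M} need only~\eqref{eq:intro-ineq}, so the counterexample does not affect them. Finally, in~\S\ref{sec:artal} we use Artal's Zariski pair~\cite{A} to show that no other algebra built from $W$ can satisfy~\eqref{eq:intro-res} for all curves.

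Several ideas are borrowed. Passing from $\ZZ[\xi]$ to $\FF_p$ by setting $\xi=1$ is the arithmetic step of~\cite[\S11]{PS}. The linear equations in Lemma~\ref{lem:conditions}, and the use of B\'ezout's theorem there, are from~\cite[\S3]{CMc}; we prove the lemma again. Our tori are the classical Leray tubes, and the classes $\tau_i$ below are a topological form of the tame symbol. Sugawara~\cite{Su} uses such tori to compute cup products for topological line arrangements. The obstruction to~\eqref{eq:intro-res} is closely related to the linking invariant of Guerville-Ball\'e--Meilhan~\cite{GM} and to the torsion divisors of Artal--Bannai--Shirane--Tokunaga~\cite{ABST}.

\section{Preliminaries}

\subsection{The affine complement}
Fix a line $\cC_0=\{F_0=0\}$ transversal to $\cC$, and write $\CC^2=\PP^2\setminus\cC_0$, $f_i=F_i/F_0^{d_i}$ and $X=\CC^2\setminus\cC$. The group $G=\pi_1(X)$ is finitely generated, and $H_1(X;\ZZ)$ is free on the meridians of $\cC_1,\dots,\cC_r$, see~\cite[Ch.~4, Proposition 1.3]{D}. For a loop $\gamma$ in $\CC^2\setminus\cC_i$, let $\s_i(\gamma)$ be the winding number of $f_i\circ\gamma$ around $0$. The $\s_i$ are dual to the meridians, so they form a basis of $H^1(X;\kk)=\Hom(G,\kk)$ for any field $\kk$. We write $\alpha=\sum_i\alpha_i\s_i$ for an element of this space.

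\subsection{Local systems and Milnor fibers}\label{ss:local}
A \emph{cocycle} for a character $\rho:G\to\CC^*$ is a map $z:G\to\CC$ with $z(gh)=z(g)+\rho(g)z(h)$. If $Z_\CC$ is the space of cocycles, then
\begin{equation}\label{eq:H1}
H^1(X;\CC_\rho)=Z_\CC/\CC\cdot(\rho-1).
\end{equation}
Suppose that $\rho$ sends the $i$-th meridian to $\xi^{m_i}$, where $\xi$ has order $k\mid N$. Then $\rho$ factors through $\pi_1(\PP^2\setminus\cC)$, and the eigenspace decomposition for the cyclic cover $\cF\to\PP^2\setminus\cC$ gives $b_{k,\bar m}=\dim H^1(\PP^2\setminus\cC;\CC_\rho)$. Since $G$ surjects onto $\pi_1(\PP^2\setminus\cC)$,
\begin{equation}\label{eq:bk}
b_{k,\bar m}\leq\dim_\CC H^1(X;\CC_\rho).
\end{equation}

\subsection{Two Aomoto complexes}
We recall the algebra of~\cite[\S3.2]{CMc}, allowing any field $\kk$ and any $r\geq1$. For $P\in S=\Sing(\cC)$, let $\Delta_P$ be the set of local branches of $\cC$ at $P$. The \emph{weak combinatorial type} $W$ records these sets, the component containing each branch, and the intersection numbers $\mu_P(\delta,\delta')$ of branches of different components. We also count the degrees $d_i$ as part of $W$.

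Let $A_P$ be the vector space with basis $\{\psi_P^\delta\}_{\delta\in\Delta_P}$. If $P$ lies on only one component, put $I_P=\bigwedge^2A_P$. Otherwise let $I_P\subset\bigwedge^2A_P$ be spanned by the elements
$\psi_P^{\delta}\wedge\psi_P^{\delta'}+\psi_P^{\delta'}\wedge\psi_P^{\delta''}+\psi_P^{\delta''}\wedge\psi_P^{\delta}$.
The algebra $A^*_W=A^*_{W,\kk}$ has graded pieces
\[
A^0_W=\kk,\qquad A^1_W=\bigoplus_{i=1}^r\kk\s_i,\qquad
A^2_W=\bigoplus_{P\in S}\frac{\bigwedge^2A_P}{I_P}\ \oplus\bigoplus_{i:\ d_i=0\text{ in }\kk}\kk\bar\psi^i_\infty .
\]
Set $\bar\psi^i_\infty=0$ if $d_i\neq0$ in $\kk$. The product is given by $\s_i\curlywedge\s_i=0$ and, for $i\neq j$,
\begin{equation}\label{eq:product}
\s_i\curlywedge\s_j=\sum_{P\in S}\ \sum_{\substack{\delta,\delta'\in\Delta_P\\ \delta\subset\cC_i,\ \delta'\subset\cC_j}}\mu_P(\delta,\delta')\,\psi_P^\delta\wedge\psi_P^{\delta'}+d_j\bar\psi^i_\infty-d_i\bar\psi^j_\infty .
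\end{equation}

We identify $A^1_W$ with $H^1(X;\kk)$. Every $\w$ in this space satisfies $\w\curlywedge\w=0$. It also satisfies $\w\cup\w=0$, since each $\s_i$ is pulled back from $\CC^*$. Thus $\w$ defines a combinatorial and a topological \emph{Aomoto complex}, with
\[
H^1(A^*_W,\cdot\curlywedge\w)=\{\alpha\mid\alpha\curlywedge\w=0\}/\kk\w,\qquad
H^1(H^*(X;\kk),\cdot\cup\w)=\{\alpha\mid\alpha\cup\w=0\}/\kk\w .
\]
The \emph{resonance variety} $\cR_k(W,\kk)$, respectively $\cR_k(\cC,\kk)$, is the set of $\w$ for which the first, respectively the second, of these spaces has dimension at least $k$.

\section{Resonance conditions and winding numbers}\label{sec:winding}

In this section we translate the equation $\alpha\curlywedge\w=0$ into a condition on commuting elements of $G$.

Let $\cC_i^\circ=\cC_i\setminus(S\cup\cC_0)$, and let $\widehat\cC_i$ be the normalization of $\cC_i$. We call the points of $\widehat\cC_i\setminus\cC_i^\circ$ \emph{punctures}. They are the branches of $\cC_i$ at points of $S$, and the $d_i$ points of $\cC_i\cap\cC_0$. For $j\neq i$, the function $f_j$ is meromorphic on $\widehat\cC_i$ and has no zeros or poles on $\cC_i^\circ$. On a small loop $\gamma_q\subset\cC_i^\circ$ around a puncture $q$, its winding number is
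\begin{equation}\label{eq:orders}
\s_j(\gamma_q)=\ord_qf_j=
\begin{cases}
\mu_P(\delta,\cC_j)&\text{if $q$ is the branch $\delta$ at $P\in S$,}\\
-d_j&\text{if $q\in\cC_0$,}
\end{cases}
\end{equation}
where $\mu_P(\delta,\cC_j)$ is the sum of $\mu_P(\delta,\delta')$ over the branches $\delta'$ of $\cC_j$ at $P$.

\begin{definition}
For $\alpha,\w\in H^1(X;\kk)$, put $c_{ij}=\alpha_i\w_j-\alpha_j\w_i$ and
\[
\tau_i=\tau_i(\alpha,\w)=\sum_{j\neq i}c_{ij}\,\s_j|_{\cC_i^\circ}\in H^1(\cC_i^\circ;\kk).
\]
\end{definition}

\begin{lemma}\label{lem:conditions}
One has $\alpha\curlywedge\w=0$ if and only if $\tau_i(\gamma_q)=0$ for every $i$ and every puncture $q$ of $\cC_i^\circ$.
\end{lemma}

\begin{proof}
A point $P\in S$ lying on only one component imposes no condition on either side. For any other $P$, the rule $\psi_P^\delta\wedge\psi_P^{\delta'}\mapsto\psi_P^\delta-\psi_P^{\delta'}$ defines a map $\bigwedge^2A_P/I_P\to A_P$. It is injective: for a fixed branch $\delta_0$, the elements $\psi_P^\delta\wedge\psi_P^{\delta_0}$ with $\delta\neq\delta_0$ span the source and have independent images.

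Apply this map to the $P$-component of $\alpha\curlywedge\w$. By~\eqref{eq:product}, for a branch $\delta$ of $\cC_i$, the coefficient of $\psi_P^\delta$ is $\sum_{j\neq i}c_{ij}\mu_P(\delta,\cC_j)=\tau_i(\gamma_\delta)$. Likewise, if $d_i=0$ in $\kk$, the coefficient of $\bar\psi^i_\infty$ in $\alpha\curlywedge\w$ is $\sum_{j\neq i}c_{ij}d_j=-\tau_i(\gamma_q)$, for any $q\in\cC_i\cap\cC_0$.

Only the conditions at $\cC_i\cap\cC_0$ with $d_i\neq0$ in $\kk$ are left, and they follow from the others. Indeed, $\sum_q\tau_i(\gamma_q)=0$ because the divisor of each $f_j$ on $\widehat\cC_i$ has degree zero, and the $d_i$ punctures on $\cC_0$ contribute equal terms to this sum.
\end{proof}

\begin{lemma}\label{lem:torus}
For every loop $\gamma:S^1\to\cC_i^\circ$ there is a map $T_\gamma:S^1\times S^1\to X$ whose coordinate loops $a=T_\gamma(\cdot,1)$ and $b=T_\gamma(1,\cdot)$ satisfy, for all $\alpha$ and $\w$,
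\begin{equation}\label{eq:torus}
\alpha(a)\,\w(b)-\alpha(b)\,\w(a)=\tau_i(\alpha,\w)(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Along $\cC_i^\circ$ the vector field $\nu=\overline{\nabla f_i}/\|\nabla f_i\|^2$ is defined, and $df_i(\nu)=1$. For $|u|=|v|=1$ and small $\varepsilon>0$, put
\[
T_\gamma(u,v)=\gamma(v)+\varepsilon u\,\nu(\gamma(v)).
\]
Uniformly in $(u,v)$, we have $f_i\circ T_\gamma=\varepsilon u+O(\varepsilon^2)$, and $f_j\circ T_\gamma=f_j(\gamma(v))+O(\varepsilon)$ for $j\neq i$. So $T_\gamma$ takes values in $X$. Reading off the winding numbers gives $\alpha(a)=\alpha_i$ and $\alpha(b)=\sum_{j\neq i}\alpha_j\s_j(\gamma)$, and the same for $\w$. This yields~\eqref{eq:torus}.
\end{proof}

Joining $T_\gamma(1,1)$ to the base point by a path, we regard $a$ and $b$ as elements of $G$. They commute, since they come from a torus.

\section{Modular inequalities: a direct proof}\label{sec:modular}

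Let $p$ be a prime, $\kk=\FF_p$, and $\xi$ a primitive root of unity of order $p^s$, $s\geq1$. Given arbitrary integers $m_1,\dots,m_r$, consider the homomorphism $m=\sum_im_i\s_i:G\to\ZZ$, the character $\rho(g)=\xi^{m(g)}$, and the reduction $\w_\rho\in A^1_{W,\kk}$ of $m$ modulo $p$.

\begin{theorem}[{\cite[Theorem 11]{CMc}}]\label{thm:inequality}
For every reduced plane curve $\cC$,
\[
\dim_\CC H^1(X;\CC_\rho)\leq\dim_\kk H^1(A^*_{W,\kk},\cdot\curlywedge\w_\rho).
\]
\end{theorem}

\begin{proof}
Since $\phi_{p^s}(1)=p$, we have $\ZZ[\xi]/(\xi-1)=\kk$. Let $R\subset\CC$ be the localization of $\ZZ[\xi]$ at the maximal ideal $(\xi-1)$, and let $Z_R\subset Z_\CC$ be the $R$-module of cocycles with values in $R$. A cocycle is given by its values on a finite generating set of $G$, subject to homogeneous linear equations with coefficients in $R$. Hence $Z_R$ is finitely generated, and it spans $Z_\CC$: solve the equations over $\QQ(\xi)$ and clear denominators.

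As $\rho\equiv1$ modulo $\xi-1$, the reduction $\bar z$ of a cocycle $z\in Z_R$ is a homomorphism $G\to\kk$. If $\bar z=0$, then $z/(\xi-1)$ again lies in $Z_R$. So the reductions form a subspace $V\cong Z_R/(\xi-1)Z_R$ of $A^1_W$. By Nakayama's lemma $Z_R$ is generated by $\dim_\kk V$ elements, and therefore
\[
\dim_\CC Z_\CC\leq\dim_\kk V .
\]

If $a,b\in G$ commute and $z\in Z_R$, then $z(ab)=z(ba)$ gives
\[
z(a)\,\frac{\xi^{m(b)}-1}{\xi-1}=z(b)\,\frac{\xi^{m(a)}-1}{\xi-1}.
\]
For every integer $n$, the element $(\xi^n-1)/(\xi-1)$ of $R$ reduces to $n$. Thus $\bar z(a)\,\w_\rho(b)=\bar z(b)\,\w_\rho(a)$. By Lemma~\ref{lem:torus} all the classes $\tau_i(\bar z,\w_\rho)$ vanish, and by Lemma~\ref{lem:conditions} so does $\bar z\curlywedge\w_\rho$. Consequently
\[
\dim_\CC Z_\CC\leq\dim_\kk\{\alpha\mid\alpha\curlywedge\w_\rho=0\}.
\]
To pass to cohomology, we divide by $\CC\cdot(\rho-1)$ on the left, see~\eqref{eq:H1}, and by $\kk\w_\rho$ on the right. The inequality is preserved because $\w_\rho\neq0$ implies $\rho\neq1$.
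\end{proof}

Together with~\eqref{eq:bk}, this bounds the exponents of the twisted Alexander polynomials.

\begin{corollary}
For positive weights $\bar m$ with $\gcd(\bar m)=1$ and $p^s\mid N$, one has
\[
b_{p^s,\bar m}\leq\dim_\kk H^1(A^*_{W,\kk},\cdot\curlywedge\w_\rho).
\]
\end{corollary}

\section{Comparing the resonance varieties}\label{sec:resonance}

\subsection{An exact sequence}
Let $\kk$ be any field again. By Lemma~\ref{lem:conditions}, the combinatorial product tests $\tau_i$ only on the loops around the punctures. The cup product tests it on all loops.

\begin{proposition}\label{prop:cup}
One has $\alpha\cup\w=0$ in $H^2(X;\kk)$ if and only if $\tau_i(\alpha,\w)=0$ for every $i$.
\end{proposition}

\begin{proof}
The value of $\alpha\cup\w$ on the suitably oriented torus $T_\gamma$ is the left hand side of~\eqref{eq:torus}, so it equals $\tau_i(\gamma)$. This proves that the condition is necessary.

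For the converse it suffices to see that these tori generate $H_2(X;\kk)$. Let $U=\CC^2\setminus S$; as $S$ is finite, $H_2(U;\kk)=0$. The disjoint union of the $\cC_i^\circ$ is a closed submanifold of $U$ with complement $X$, and $\nu$ trivializes its complex normal bundle. The Thom isomorphism and the sequence of the pair $(U,X)$ give a surjection
\[
\bigoplus_iH_1(\cC_i^\circ;\kk)\cong H_3(U,X;\kk)\twoheadrightarrow H_2(X;\kk).
\]
It sends $[\gamma]$ to the boundary of the normal disk bundle over $\gamma$, which is $\pm[T_\gamma]$.
\end{proof}

Let $M_i$ be the integer matrix $(\ord_qf_j)$, with one row for each puncture $q$ of $\cC_i^\circ$ and one column for each $j\neq i$. By~\eqref{eq:orders}, it depends only on $W$.

\begin{theorem}\label{thm:resonance}
For every reduced plane curve $\cC$, every field $\kk$ and every $\w\in H^1(X;\kk)$, there is an exact sequence
\[
0\longrightarrow H^1(H^*(X;\kk),\cdot\cup\w)\longrightarrow H^1(A^*_{W,\kk},\cdot\curlywedge\w)\xrightarrow{\ \theta_\w\ }\bigoplus_{i=1}^rH^1(\widehat\cC_i;\kk),
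\]
where $\theta_\w[\alpha]=(\tau_i(\alpha,\w))_i$. In particular:
\begin{enumerate}
\item $\cR_k(\cC,\kk)\subseteq\cR_k(W,\kk)$, with equality for all $k$ if and only if $\theta_\w=0$ for all $\w$.
\item Equality holds if, for each $i$, either $\cC_i$ is rational or $M_i$ has the same rank over $\kk$ as over $\QQ$. Thus it holds in characteristic zero, and in characteristic $p$ for all $p$ outside a finite set determined by $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction identifies $H^1(\widehat\cC_i;\kk)$ with the classes in $H^1(\cC_i^\circ;\kk)$ that vanish on all the loops $\gamma_q$. By Lemma~\ref{lem:conditions}, the linear map $\alpha\mapsto(\tau_i(\alpha,\w))_i$ therefore sends $\{\alpha\mid\alpha\curlywedge\w=0\}$ to $\bigoplus_iH^1(\widehat\cC_i;\kk)$. By the same lemma and Proposition~\ref{prop:cup}, its kernel on this space is $\{\alpha\mid\alpha\cup\w=0\}$. Dividing by $\kk\w$ gives the sequence, and (1) follows.

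For (2), suppose $\alpha\curlywedge\w=0$. If $\cC_i$ is rational, then $\tau_i\in H^1(\widehat\cC_i;\kk)=0$. Suppose instead that the two ranks of $M_i$ agree. The kernel of $M_i$ over $\ZZ$ is a direct summand of $\ZZ^{r-1}$, so by a dimension count its image spans the kernel over $\kk$. The latter contains $(c_{ij})_{j\neq i}$, by Lemma~\ref{lem:conditions}. For an integer vector $e$ with $M_ie=0$, the function $\prod_{j\neq i}f_j^{e_j}$ has no zeros or poles on $\widehat\cC_i$. It is then constant, and $\sum_{j\neq i}e_j\s_j$ vanishes on $\cC_i^\circ$. By linearity, $\tau_i=0$.
\end{proof}

\begin{remark}\label{rem:sharper}
Over $\CC$, the equality in (2) also follows from~\cite{CM}. Over $\FF_p$, the proof of Theorem~\ref{thm:inequality} shows that all $\tau_i(\bar z,\w_\rho)$ vanish. With Proposition~\ref{prop:cup}, it thus also gives the bound of Papadima--Suciu for $X$ in degree one:
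\[
\dim_\CC H^1(X;\CC_\rho)\leq\dim_{\FF_p}H^1(H^*(X;\FF_p),\cdot\cup\w_\rho).
\]
\end{remark}

\subsection{Counterexamples to the equality}
Let $\kk=\FF_p$. The obstruction $\theta_\w$ can then be read from $p$-torsion divisor classes. Suppose $\alpha\curlywedge\w=0$, lift the $c_{ij}$ to integers $e_{ij}$, and put $g_i=\prod_{j\neq i}f_j^{e_{ij}}$. By Lemma~\ref{lem:conditions} and~\eqref{eq:orders}, we have $\dv(g_i)=pD_i$ for a divisor $D_i$ on $\widehat\cC_i$.

\begin{lemma}\label{lem:torsion}
In this situation, $\alpha\cup\w=0$ if and only if every $D_i$ is principal.
\end{lemma}

\begin{proof}
The value $\tau_i(\gamma)$ is the winding number of $g_i\circ\gamma$ modulo $p$. So $\tau_i=0$ if and only if $g_i$ has a holomorphic $p$-th root on $\cC_i^\circ$. Such a root is meromorphic at the punctures and has divisor $D_i$. Conversely, if $D_i=\dv(h)$, then $g_i/h^p$ is constant and a root exists. Now apply Proposition~\ref{prop:cup}.
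\end{proof}

\begin{example}\label{ex:fermat}
Let $d=p$ if $p$ is odd, and $d=4$ if $p=2$. Choose distinct $\zeta_2,\zeta_3\in\CC$ with $\zeta_2^d=\zeta_3^d=-1$, and let $\cC$ be the union of
\[
\cC_1:\ x^d+y^d+z^d=0,\qquad\cC_2:\ x=\zeta_2y,\qquad\cC_3:\ x=\zeta_3y .
\]
For $j=2,3$, the line $\cC_j$ meets the smooth curve $\cC_1$ only at $P_j=[\zeta_j:1:0]$, with multiplicity $d$. The two lines meet at $Q=[0:0:1]\notin\cC_1$. Since $p\mid d$, formula~\eqref{eq:product} gives
\[
\s_1\curlywedge\s_2=\s_1\curlywedge\s_3=\bar\psi^1_\infty,\qquad\s_2\curlywedge\s_3=\psi_Q,
\]
where $\psi_Q$ generates the one-dimensional summand of $A^2_W$ at $Q$. Hence $\alpha\curlywedge\w=0$ if and only if the bivector $\alpha\wedge\w\in\bigwedge^2A^1_W$ is a multiple of $\s_1\wedge(\s_2-\s_3)$.

For the pair $(\s_1,\s_2-\s_3)$ we may take $g_1=f_2/f_3$, so that $D_1=\frac dp(P_2-P_3)$. If $D_1$ were principal, there would be a map $\cC_1\to\PP^1$ of degree $d/p$. For odd $p$ this is impossible because $\cC_1$ has positive genus. For $p=2$ it is impossible because a smooth plane quartic is not hyperelliptic. By Lemma~\ref{lem:torsion}, $\s_1\cup(\s_2-\s_3)\neq0$.

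Since $\alpha\cup\w=0$ implies $\alpha\curlywedge\w=0$, it now forces $\alpha\wedge\w=0$. We conclude that
\[
\cR_1(\cC,\FF_p)=\{0\},\qquad\cR_1(W,\FF_p)=\langle\s_1,\ \s_2-\s_3\rangle .
\]
These sets have $1$ and $p^2$ elements, so~\eqref{eq:intro-res} fails.
\end{example}

\begin{remark}
The proof of~\cite[Theorem 7]{CMc} uses over $\FF_p$ a decomposition of $H^2(X)$ that is established in~\cite{CM} over $\CC$. In that decomposition, the products of classes of degree one lie in a complement of the part of $H^2(X)$ contributed by the genera of the components. Over $\FF_p$ such a complement need not exist. In Example~\ref{ex:fermat}, the non-zero product $\s_1\cup(\s_2-\s_3)$ lies in the genus part itself, as it vanishes on every torus $T_{\gamma_q}$.
\end{remark}

\section{Resonance modulo $3$ is not combinatorial: Artal's example}\label{sec:artal}

One might hope to restore~\eqref{eq:intro-res} by changing the definition of $A^*_W$. The Zariski pair of~\cite{A}, a smooth cubic with three inflectional tangents, rules this out. For $\zeta^3=1$, let $\cC^\zeta$ be the union of
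\[
\cC_1:\ x^3+y^3+z^3=0,\qquad\cC_2:\ x+y=0,\qquad\cC_3:\ y+z=0,\qquad\cC_4:\ z+\zeta x=0 .
\]
The lines meet the cubic only at the flexes $P_2=[1:-1:0]$, $P_3=[0:1:-1]$ and $P_4=[1:0:-\zeta]$. They are not concurrent, since $1+\zeta\neq0$. So the weak combinatorial type $W$, the degrees and the genera do not depend on $\zeta$. The three flexes are collinear exactly when $\zeta=1$.

\begin{proposition}\label{prop:artal}
The variety $\cR_1(\cC^\zeta,\FF_3)$ is the plane $\langle\s_1,\ \s_2+\s_3+\s_4\rangle$ if $\zeta=1$, and it is $\{0\}$ if $\zeta\neq1$.
\end{proposition}

\begin{proof}
As in Example~\ref{ex:fermat}, $\s_1\curlywedge\s_j=\bar\psi^1_\infty$ for $j\geq2$, and the products $\s_i\curlywedge\s_j$ with $2\leq i<j$ generate the summands at the three nodes. So $\alpha\curlywedge\w=0$ if and only if $\alpha\wedge\w=\s_1\wedge\beta$ for some $\beta=\beta_2\s_2+\beta_3\s_3+\beta_4\s_4$ with $\beta_2+\beta_3+\beta_4=0$. Up to sign, a non-zero such $\beta$ is either $\s_i-\s_j$ with $2\leq i<j$, or $\s_2+\s_3+\s_4$.

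We apply Lemma~\ref{lem:torsion} to the pair $(\s_1,\beta)$. The lines are rational, so only $D_1$ matters. In the first case $D_1=P_i-P_j$, which is not principal. In the second case $g_1=f_2f_3f_4$ and $D_1=P_2+P_3+P_4-\cC_0\cdot\cC_1$. Lines cut a complete linear system on the cubic, so this divisor is principal exactly when the three flexes are collinear.
\end{proof}

\begin{remark}
Take $\w=\s_1+\s_2+\s_3+\s_4$, which corresponds to the classical Alexander polynomial. The computation above gives $\dim H^1(A^*_{W,\FF_3},\cdot\curlywedge\w)=1$. M\u acinic~\cite{M} observed that the modular inequality is strict for $\zeta\neq1$, since Artal's computation gives $b_3=0$ in that case. Proposition~\ref{prop:artal} and Remark~\ref{rem:sharper} recover this vanishing. They also locate the loss: the bound from the cohomology ring is sharp here, and the difference is the rank of $\theta_\w$.
\end{remark}

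\begin{thebibliography}{99}

\bibitem{A} E.~Artal Bartolo, \emph{Sur les couples de Zariski}, J. Algebraic Geom. \textbf{3} (1994), 223--247.

\bibitem{ABST} E.~Artal Bartolo, S.~Bannai, T.~Shirane, H.~Tokunaga, \emph{Torsion divisors of plane curves and Zariski pairs}, arXiv:1910.06490.

\bibitem{CMc} J.~I.~Cogolludo-Agust\'in, A.~M\u acinic, \emph{On modular inequalities for plane projective curves}, arXiv:2605.26237 (version of May 2026).

\bibitem{CM} J.~I.~Cogolludo-Agust\'in, D.~Matei, \emph{Cohomology algebra of plane curves, weak combinatorial type, and formality}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5765--5790.

\bibitem{CO} D.~C.~Cohen, P.~Orlik, \emph{Arrangements and local systems}, Math. Res. Lett. \textbf{7} (2000), 299--316.

\bibitem{D} A.~Dimca, \emph{Singularities and topology of hypersurfaces}, Universitext, Springer, New York, 1992.

\bibitem{GM} B.~Guerville-Ball\'e, J.-B.~Meilhan, \emph{A linking invariant for algebraic curves}, Enseign. Math. \textbf{66} (2020); arXiv:1602.04916.

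\bibitem{M} A.~M\u acinic, \emph{Modular inequalities and Alexander polynomials of pencil type conic-line arrangements}, arXiv:2606.03706.

\bibitem{PS} S.~Papadima, A.~I.~Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2685--2721.

\bibitem{Su} S.~Sugawara, \emph{Topological line arrangements and their topological invariants}, arXiv:2607.23570.

\end{thebibliography}

\end{document}
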